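\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\def\en{\mathbb N}
\def\ce{\mathbb C}
\def\U{\mathcal U}
\def\ep{\varepsilon}
\def\dh{\widehat{\operatorname{d}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\uc}{\operatorname{uc}}
\newcommand{\wk}{\operatorname{wk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wscl}[1]{\overline{#1}^{w^*}}

\begin{document}

\title[Sharp reciprocal Dunford-Pettis inequalities]{Sharp quantification of the reciprocal Dunford-Pettis property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space has the reciprocal Dunford-Pettis property and
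Pe\l czy\'nski's property (V), both with constant one, whenever all ultrapowers
of its dual are L-embedded. This applies to $C_0(\Omega)$, $L^1$-preduals,
C$^*$-algebras, JB$^*$-triples, the disc algebra and $H^\infty$, and the
constants are optimal. It is not enough to assume that the dual itself is
L-embedded. We also show that the reciprocal Dunford-Pettis property does not
imply its quantitative version. This settles the three questions asked by
Kalenda and Spurn\'y.
\end{abstract}
\maketitle

\section{Introduction}

A Banach space $X$ has the \emph{reciprocal Dunford-Pettis property} if
completely continuous operators defined on $X$ are weakly compact. It has
\emph{property (V)} if the same is true for the larger class of unconditionally
converging operators. The spaces $C_0(\Omega)$, with $\Omega$ locally compact,
have both properties \cite{gro,pel}. Property (V) was later proved, by methods
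adapted to each case, for real $L^1$-preduals \cite{JZ}, the disc algebra
\cite{del,kis1}, $H^\infty$ \cite{bou1}, C$^*$-algebras \cite{pf2} and
JB$^*$-triples \cite{CM}.

Kalenda and Spurn\'y \cite[Theorem 3.1]{KS} turned the result on the reciprocal
Dunford-Pettis property into an inequality. They proved that each operator
$T:C_0(\Omega)\to Y$ satisfies
\begin{equation}\label{eq:KS}
\frac1{4\pi}\wk_Y(T)\le\cc(T)\le4\wk_Y(T).
\end{equation}
Here $\wk_Y(T)$ and $\cc(T)$ measure the failure of weak compactness and of
complete continuity; all the quantities are defined in the next section. They
asked whether their constants are optimal, whether the reciprocal
Dunford-Pettis property is automatically quantitative, and whether two measures
of Mackey non-compactness are always equivalent.

Kruli\v sov\'a quantified property (V). She obtained the inequality
$\omega(T^*)\le C\uc(T)$ with $C=\pi$ for $C_0(\Omega)$ and with $C=16$ for real
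$L^1$-preduals \cite{kr1}. Her results in \cite{kr2}, combined with
\cite{HKPP}, give $C=\pi$ for C$^*$-algebras and $C=1$ for their self-adjoint
parts. For $C(K)$ spaces the value $C=1$ follows from a recent formula of
Acuaviva and Nasseri \cite[Theorem 1.5]{AN}, see also \cite[Corollary 6]{CCN}.
We know of no previous sharp estimate for general C$^*$-algebras,
JB$^*$-triples, the disc algebra or $H^\infty$.

Here we obtain the optimal constants for all these spaces from one geometric
theorem. Its only assumption is that the ultrapowers of $X^*$ are L-embedded. In
particular, $\frac1{4\pi}$ in \eqref{eq:KS} can be replaced by $1$, and the
resulting estimates hold for the disc algebra and $H^\infty$ as well. The
theorem contains all the qualitative results listed above, and it implies that
von Neumann algebras and $H^\infty$ are $1$-Grothendieck spaces. We further show
that the assumption cannot be weakened to L-embeddedness of $X^*$, and we answer
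the other two questions of \cite{KS} by a counterexample.

\section{Preliminaries}

Banach spaces may be real or complex. We write $B_X$ for the closed and $U_X$
for the open unit ball of $X$. The notation for the quantities comes from
\cite{KKS,KS,kr1}.

\subsection{Measures of non-compactness}
Let $A,B$ be nonempty bounded subsets of a Banach space $X$. Put
$\dh(A,B)=\sup_{a\in A}\dist(a,B)$ and
\begin{align*}
\chi_0(A)&=\inf\{\dh(A,F):F\subset A\text{ finite}\},\\
\omega(A)&=\inf\{\dh(A,K):K\subset X\text{ weakly compact}\},\\
\wk_X(A)&=\dh(\wscl A,X),
\end{align*}
the weak$^*$ closure being taken in $X^{**}$. One has $\wk_X(A)\le\omega(A)$.
Neither of these two numbers changes if $X$ is replaced by a $1$-complemented
subspace containing $A$ \cite[Lemma 2.1]{HKPP}. For an operator $T:X\to Y$ we
abbreviate $\omega(TB_X)$ and $\wk_Y(TB_X)$ to $\omega(T)$ and $\wk_Y(T)$. The
quantitative Gantmacher theorem (see \cite[Section 2]{KS}) says that
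\begin{equation}\label{eq:gant}
\tfrac12\wk_{X^*}(T^*)\le\wk_Y(T)\le2\wk_{X^*}(T^*).
\end{equation}
For a bounded set $A\subset X^*$ there are two measures of Mackey
non-compactness:
\begin{align*}
\chi_m(A)&=\sup\{\chi_0(A|_L):L\subset B_X\text{ weakly compact}\},\\
\omega_m(A)&=\inf\{\dh(A,H):H\subset X^*\text{ Mackey compact}\}.
\end{align*}
Here the set of restrictions $A|_L$ is viewed in $\ell_\infty(L)$.

\subsection{Complete continuity and unconditional convergence}
For an operator $T:X\to Y$ let
\begin{align*}
\cc(T)&=\sup\Big\{\inf_n\sup_{k,l\ge n}\|Tx_k-Tx_l\|:(x_k)\subset B_X
\text{ weakly Cauchy}\Big\},\\
\cc_{DP}(T)&=\sup\{\chi_0(TL):L\subset B_X\text{ weakly compact}\}.
\end{align*}
By \cite[Section 2]{KS} we have $\cc_{DP}(T)\le\cc(T)$. If $X$ has the
Dunford-Pettis property, then by \cite[Theorem 5.2]{KKS}
\begin{equation}\label{eq:dpp}
\cc(T)\le2\omega(T^*).
\end{equation}

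A sequence $(x_k)$ in $X$ is called \emph{wuC} if its finite subsums form a
bounded set. Then $\sum_k|\phi(x_k)|\le C\|\phi\|$ for some $C$ and all
$\phi\in X^*$, so $(x_k)$ is weakly null. The sequence is \emph{$1$-wuC} if we
can take $C=1$, that is, if $\|\sum_{k\le n}\theta_kx_k\|\le1$ whenever
$|\theta_k|\le1$. For a bounded set $A\subset X^*$ we put
\[
\eta(A)=\sup\Big\{\limsup_k\sup_{\phi\in A}|\phi(x_k)|:(x_k)\subset X
\text{ is $1$-wuC}\Big\}.
\]
Finally, let $\uc(T)=\eta(T^*B_{Y^*})$. This is the supremum of
$\limsup_k\|Tx_k\|$ over all $1$-wuC sequences. Grouping terms into blocks shows
that it equals the quantity $\uc(T)$ of \cite{kr1}. It vanishes exactly when $T$
is unconditionally converging.

If $(y_k)$ is a wuC sequence in a dual space and $S\subset\en$, we denote by
$y_S$ the weak$^*$ sum of $\sum_{k\in S}y_k$. Note that
$y_{S\cap[m,\infty)}\to0$ weak$^*$ as $m\to\infty$. We will use the following
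two classical tools.
\begin{itemize}
\item[(R)] \emph{Rosenthal's lemma} \cite[Chapter VII]{die}. Let $(\mu_j)$ be a
bounded sequence of non-negative finitely additive measures on the subsets of
$\en$ and let $\ep>0$. Then there is an infinite set $M\subset\en$ such that
$\mu_j(M\setminus\{j\})<\ep$ for each $j\in M$.
\item[(LR)] \emph{Local reflexivity.} Suppose that $u_1,\dots,u_n\in Z^{**}$
satisfy finitely many inequalities of the form $\|x+\sum_j\theta_ju_j\|<r$ with
$x\in Z$. Then the $u_j$ can be replaced by elements of $Z$ which satisfy the
same inequalities and on which finitely many prescribed functionals from $Z^*$
take the same values.
\end{itemize}
The next lemma collects two easy lower estimates. The argument for (b) is taken
from \cite[Section 2]{KS}.

\begin{lemma}\label{l:easy}
{\rm(a)} Let $A$ be a bounded subset of a Banach space $Z$. If $(y_k)$ is
$1$-wuC in $Z^*$, $a_k\in A$ and $\re y_k(a_k)\ge c$ for all $k$, then
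$\wk_Z(A)\ge c$. In particular, $\eta(A)\le\wk_{X^*}(A)$ for each bounded
$A\subset X^*$.

{\rm(b)} Let $T:X\to Y$ be an operator, $x_0\in B_X$, and let $(x_k)_{k\ge1}$ be
a weakly null sequence with $x_0+x_k\in B_X$ and $\|Tx_k\|>c>0$ for all
$k\ge1$. Then $\cc_{DP}(T)\ge c$.
\end{lemma}

\begin{proof}
(a) Fix $\ep>0$. By (R) we may assume that $\sum_{k\ne j}|y_k(a_j)|<\ep$ for
each $j$. The functionals $s_m=y_{[m,\infty)}$ belong to $B_{Z^*}$, and
$\re s_m(a_j)>c-\ep$ for $j\ge m$. So a weak$^*$ cluster point $\Phi\in Z^{**}$
of $(a_j)$ satisfies $\re\Phi(s_m)\ge c-\ep$ for all $m$. Since $s_m\to0$
weak$^*$, we get $\dist(\Phi,Z)\ge c-\ep$.

(b) The set $L=\{x_0\}\cup\{x_0+x_k:k\ge1\}$ is weakly compact. If
$\chi_0(TL)<c$, then some $h\in\{0\}\cup\{Tx_k:k\ge1\}$ satisfies
$\|Tx_k-h\|<c$ for infinitely many $k$. Passing to the weak limit we get
$\|h\|\le c$. Hence $h=0$, which contradicts $\|Tx_k\|>c$.
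\end{proof}

\subsection{L-embedded spaces and ultrapowers}
A Banach space $Z$ is \emph{L-embedded} if there is a projection $P$ of $Z^{**}$
onto $Z$ such that $\|\Phi\|=\|P\Phi\|+\|\Phi-P\Phi\|$ for all
$\Phi\in Z^{**}$. In this case $\dist(\Phi,Z)=\|\Phi-P\Phi\|$. The spaces
$L^1(\mu)$ are L-embedded, and so are $\ell_1$-sums and $1$-complemented
subspaces of L-embedded spaces \cite[IV.1.1 and IV.1.5]{HWW}.

Let us call $Z$ \emph{super L-embedded} if $Z$ and all its ultrapowers $Z_\U$
are L-embedded. This property passes to $1$-complemented subspaces. It passes to
ultrapowers, because an iterated ultrapower is an ultrapower. Consequently it
passes to $Z^{**}$, which is isometric to a $1$-complemented subspace of an
ultrapower of $Z$ \cite[Proposition 6.7]{hei}.

\section{Main results}

The principal result of the paper is the following theorem.

\begin{thm}\label{t:main}
Let $X$ be a Banach space whose dual is super L-embedded. Then
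\begin{equation}\label{eq:sets}
\wk_{X^*}(A)=\eta(A)\qquad\text{for each nonempty bounded set }A\subset X^*.
\end{equation}
Moreover, each operator $T$ from $X$ into a Banach space $Y$ satisfies
\begin{gather}
\wk_Y(T)\le\cc_{DP}(T)\le\cc(T),\label{eq:op1}\\
\wk_{X^*}(T^*)=\uc(T)\le\min\{\cc_{DP}(T),\tfrac12\cc(T)\}.\label{eq:op2}
\end{gather}
\end{thm}

The proof is in Section~\ref{s:main}. The factor $\frac12$ in \eqref{eq:op2} is
optimal for every nonreflexive $X$, since the identity $T$ on $X$ has
$\wk_{X^*}(T^*)=1$ and $\cc(T)\le2$. Our second result says that the assumption
is met by the classical spaces.

\begin{thm}\label{t:class}
Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $X^{**}$ is isometric to a real or complex JBW$^*$-triple.
\item[(b)] $X$ is the disc algebra or $H^\infty$.
\end{itemize}
Then $X^*$ is super L-embedded and $\omega(A)=\wk_{X^*}(A)=\eta(A)$ for each
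nonempty bounded set $A\subset X^*$. In particular,
$\omega(T^*)=\uc(T)\le\frac12\cc(T)$ for each operator $T$ defined on $X$.
\end{thm}

Case (a) covers $C_0(\Omega)$, $L^1$-preduals, C$^*$-algebras and
JB$^*$-triples over both fields. Note that no algebraic structure is required on
$X$ itself. This case follows from Theorem~\ref{t:main} and three known facts on
preduals of real or complex JBW$^*$-triples: they are L-embedded
\cite[Proposition 2.2]{BLPR}, their class is stable under ultrapowers
\cite[Section 5]{BM}, and $\omega$ coincides with $\wk$ on their bounded subsets
\cite[Theorem 4.1 and Corollary 4.4]{HKPP}. Case (b) is proved in
Section~\ref{s:hardy}.

In the presence of the Dunford-Pettis property we get the optimal form of
\cite[Theorem 3.1]{KS}.

\begin{cor}\label{c:dp}
Let $X$ be a space $C_0(\Omega)$, an $L^1$-predual, the disc algebra or
$H^\infty$. Then each operator $T:X\to Y$ satisfies
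\[
\wk_Y(T)\le\cc(T)\le4\wk_Y(T).
\]
More precisely,
\begin{equation}\label{eq:chain}
\begin{aligned}
\max\{\wk_Y(T),\omega(T^*)\}&\le\cc_{DP}(T)\le\cc(T)\\
&=2\omega(T^*)=2\wk_{X^*}(T^*)\le4\wk_Y(T).
\end{aligned}
\end{equation}
None of these inequalities can be improved, even for real or for complex spaces
$C_0(\Omega)$.
\end{cor}

Indeed, all these spaces have the Dunford-Pettis property (see \cite{gro}, and
\cite{bou2} for the last two). So \eqref{eq:chain} follows from the two
theorems together with \eqref{eq:gant} and \eqref{eq:dpp}. Optimality is checked
in Section~\ref{s:exa}.

The method also applies to the quantitative Grothendieck property. For a bounded
sequence $(\phi_n)$ in $X^*$ put
\[
\delta_w(\phi_n)=\sup_{x\in B_{X^{**}}}\inf_n\sup_{k,l\ge n}|x(\phi_k-\phi_l)|,
\]
and define $\delta_{w^*}(\phi_n)$ in the same way with $B_X$ in place of
$B_{X^{**}}$. The space $X$ is \emph{$1$-Grothendieck} if these two numbers
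always agree. This is known for $\ell_\infty$ \cite{ben} and for certain $C(K)$
spaces \cite{lec}. A weaker estimate for von Neumann algebras is in \cite{kr2}.

\begin{thm}\label{t:groth}
If $X$ is a dual Banach space and $X^*$ is super L-embedded, then $X$ is
$1$-Grothendieck. In particular, von Neumann algebras, JBW$^*$-triples and
$H^\infty$ are $1$-Grothendieck.
\end{thm}

This is proved at the end of Section~\ref{s:main}. One may hope that the
ultrapowers in Theorem~\ref{t:main} are only a device of the proof. However,
without them even the qualitative conclusion fails.

\begin{example}\label{e:L}
There is a separable Banach space $X$ such that $X^*$ is L-embedded and $X$
fails the reciprocal Dunford-Pettis property, hence also property (V).
\end{example}

The last example answers the second and the third question from
\cite[Section 7]{KS}.

\begin{example}\label{e:nonq}
There are a separable Banach space $X$ with the reciprocal Dunford-Pettis
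property and operators $T_j:X\to c_0$ such that $\wk_{c_0}(T_j)\ge1$ and
$\cc(T_j)\le\frac2j$ for each $j\in\en$. The sets $A_j=T_j^*B_{\ell_1}$ satisfy
$\omega_m(A_j)\ge\frac12$ and $\chi_m(A_j)\le\frac4j$.
\end{example}

Both examples are constructed in Section~\ref{s:exa}.

\section{Weak compactness in super L-embedded duals}\label{s:main}

In this section $X^*$ is super L-embedded and $P$ is the corresponding
projection of $X^{***}$ onto $X^*$. We fix the following data:
\begin{itemize}
\item a bounded set $A\subset X^*$ and a point $\Phi\in\wscl A\subset X^{***}$,
for which we put $z=\Phi-P\Phi$;
\item a number $c>0$;
\item a finite set $D$ of scalars of modulus at most one, containing $0$ and
$1$.
\end{itemize}
A nonempty finite set $F\subset X$ will be called \emph{admissible} if there is
$v\in X^{**}$ such that
\[
\re z(v)>c\quad\text{and}\quad\|x+\theta v\|<1\text{ for all }x\in F,\
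\theta\in D.
\]
Theorems~\ref{t:main} and~\ref{t:groth} will be deduced from the following
proposition.

\begin{prop}\label{p:key}
If $\{x_0\}$ is admissible, then there are sequences $(x_k)_{k\ge1}$ in $X$ and
$(\phi_k)_{k\ge1}$ in $A$ such that $\re\phi_k(x_k)>c$ for each $k$ and
\[
\Big\|x_0+\sum_{k=1}^n\theta_kx_k\Big\|<1\qquad\text{for all }n\in\en
\text{ and }\theta_1,\dots,\theta_n\in D.
\]
\end{prop}

To construct the next vector $x_k$ we produce a long finite list of candidates
and show that one of them allows the construction to continue. Selections of
this kind go back to \cite{bou1,pf2}, where they rely on the algebra structure.
Here the choice is made by means of an ultrapower.

The first lemma provides the candidates. It is a variant of Pfitzner's argument
for property (V$^*$) of L-embedded spaces \cite{pf1}.

\begin{lemma}\label{l:finite}
Let $F\subset X$ be finite, $r>0$ and $v\in X^{**}$. Suppose that $\re z(v)>c$
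and $\|x+\theta v\|<r$ for all $x\in F$, $\theta\in D$. Then for each $N\in\en$
there are $y_1,\dots,y_N\in X$ and $\phi_1,\dots,\phi_N\in A$ such that
$\re\phi_j(y_j)>c$ for each $j$ and
\[
\Big\|x+\sum_{j=1}^N\theta_jy_j\Big\|<r\qquad\text{for all }x\in F\text{ and }
\theta_1,\dots,\theta_N\in D.
\]
\end{lemma}

\begin{proof}
Let $Q=P^*$, a projection on $X^{****}$. By duality,
\begin{equation}\label{eq:M}
\|Q\xi+(I-Q)\xi'\|\le\max\{\|\xi\|,\|\xi'\|\},\qquad\xi,\xi'\in X^{****}.
\end{equation}
Further, for $u\in X^{**}$ and $\phi\in X^*$ we have
\begin{equation}\label{eq:Q}
\ip{Qu}\phi=u(\phi),\qquad\ip{(I-Q)u}\Phi=\ip{(I-Q)u}z=z(u).
\end{equation}
We will find $v_0,v_1,\ldots$ and $y_1,y_2,\ldots$ in $X^{**}$ and
$\phi_1,\phi_2,\ldots$ in $A$ such that for each $n\ge0$:
\begin{itemize}
\item[(i)] $\|x+\sum_{j\le n}\theta_jy_j+\theta v_n\|<r$ for all $x\in F$ and
$\theta_j,\theta\in D$;
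\item[(ii)] $\re y_j(\phi_j)>c$ for $j\le n$;
\item[(iii)] $\re z(v_n)>c$ and $\re\Phi(v_n)>c$.
\end{itemize}
Since $x+\theta(I-Q)v=Qx+(I-Q)(x+\theta v)$, formulas \eqref{eq:M} and
\eqref{eq:Q} show that $(I-Q)v$ has the properties required of $v_0$. By (LR),
applied to $Z=X^{**}$, it can be replaced by an element of $X^{**}$.

Suppose that step $n$ is done. As $\re\Phi(v_n)>c$, there is $\phi_{n+1}\in A$
with $\re v_n(\phi_{n+1})>c$. For $a=x+\sum_{j\le n}\theta_jy_j$ and
$\theta,\theta'\in D$ we have
\[
a+\theta Qv_n+\theta'(I-Q)v_n=Q(a+\theta v_n)+(I-Q)(a+\theta'v_n),
\]
and this vector has norm less than $r$ by \eqref{eq:M}. In view of \eqref{eq:Q},
the pair $Qv_n$, $(I-Q)v_n$ has the properties required of $y_{n+1}$, $v_{n+1}$.
Again (LR) replaces it by a pair from $X^{**}$.

After $N$ steps we take $\theta=0$ in (i) and use (LR) with $Z=X$ to move
$y_1,\dots,y_N$ into $X$.
\end{proof}

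The second lemma will be applied in an ultrapower.

\begin{lemma}\label{l:limit}
Let $Z$ be an L-embedded space, $\psi\in Z$, $v\in Z^*$, and let $(y_j)$ be a
wuC sequence in $Z^*$. Let $J$ be a finite set. For each $i\in J$ let
$w_i\in Z^*$, let $\theta_i,\lambda_i$ be scalars of modulus at most one, and
let $(\psi_{i,j})_j$ be a bounded sequence in $Z$. Suppose that
\begin{itemize}
\item[(i)] $\|w_i+\lambda_iv\|\le1$ and $\|w_i+\theta_iy_S\|\le1$ for all
$i\in J$ and all finite $S\subset\en$;
\item[(ii)] $\sum_i\lambda_i\psi_{i,j}=\psi$ for each $j$;
\item[(iii)] $\sum_i\big(\|\psi_{i,j}\|-\re\ip{w_i+\theta_iy_j}{\psi_{i,j}}\big)
\le c$ for each $j$.
\end{itemize}
Then $\re\ip v\psi\le c$.
\end{lemma}

\begin{proof}
Fix $\ep>0$. By (R) there is an infinite set $M\subset\en$ such that
\[
\sum_{i\in J}\sum_{k\in M\setminus\{j\}}|\ip{y_k}{\psi_{i,j}}|<\ep,\qquad j\in M.
\]
Put $s_m=y_{M\cap[m,\infty)}$. Then $\|w_i+\theta_is_m\|\le1$ by (i), and (iii)
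yields
\[
\sum_i\big(\|\psi_{i,j}\|-\re\ip{w_i+\theta_is_m}{\psi_{i,j}}\big)\le c+\ep,
\qquad j\in M,\ j\ge m.
\]
Let $\Psi_i\in Z^{**}$ be the weak$^*$ limit of $(\psi_{i,j})_j$ along one fixed
free ultrafilter on $M$. By weak$^*$ lower semicontinuity of the norm,
\[
\sum_i\big(\|\Psi_i\|-\re\ip{w_i+\theta_is_m}{\Psi_i}\big)\le c+\ep,
\qquad m\in\en.
\]
Write $\Psi_i=\psi_i+\sigma_i$, where $\psi_i\in Z$ is the image of $\Psi_i$
under the L-projection. Then $\sum_i\lambda_i\psi_i=\psi$ by (ii). We have
$\|\Psi_i\|=\|\psi_i\|+\|\sigma_i\|$ and
$\|\sigma_i\|-\re\ip{w_i+\theta_is_m}{\sigma_i}\ge0$. Hence the last displayed
inequality remains true with $\psi_i$ in place of $\Psi_i$. Since $s_m\to0$
weak$^*$, it follows that
\[
\sum_i\big(\|\psi_i\|-\re\ip{w_i}{\psi_i}\big)\le c+\ep.
\]
Finally, by (i),
\[
\re\ip v\psi=\sum_i\re\big(\ip{w_i+\lambda_iv}{\psi_i}-\ip{w_i}{\psi_i}\big)
\le c+\ep.\qedhere
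\]
\end{proof}

Now we can carry out the selection.

\begin{lemma}\label{l:step}
If $F$ is admissible, then there are $y\in X$ and $\phi\in A$ such that
$\re\phi(y)>c$ and the set $F+Dy=\{x+\theta y:x\in F,\theta\in D\}$ is
admissible.
\end{lemma}

\begin{proof}
Let $v$ witness that $F$ is admissible. Choose $r<1$ such that
$\|x+\theta v\|<r$ for all $x\in F$, $\theta\in D$. For each $N$ let
$y^N_1,\dots,y^N_N\in X$ be the vectors provided by Lemma~\ref{l:finite}. It is
enough to show that one of the sets $F+Dy^N_j$ is admissible. Suppose that none
is. Let $J=F\times D\times D$ and write its elements as
$i=(w_i,\theta_i,\lambda_i)$.

Fix $j\le N$ and put $a_i=w_i+\theta_iy_j^N$, so that $\|a_i\|<r$. The set
$W=\prod_{i\in J}(U_{X^{**}}-a_i)$ is an open convex neighborhood of zero in
$(X^{**})^J$. Let $p$ be its Minkowski functional. As $F+Dy^N_j$ is not
admissible, $\re z(u)\le c$ whenever $(\lambda_iu)_i\in W$. Therefore
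\[
\re z(u)\le c\,p\big((\lambda_iu)_i\big),\qquad u\in X^{**}.
\]
The map $u\mapsto(\lambda_iu)_i$ is injective because $1\in D$. So the
Hahn-Banach theorem gives $z^N_{i,j}\in X^{***}$, $i\in J$, such that
\begin{equation}\label{eq:dec1}
\sum_i\lambda_iz^N_{i,j}=z
\end{equation}
and $\re\sum_iz^N_{i,j}(u_i)\le c\,p((u_i)_i)$ on $(X^{**})^J$. Taking the
supremum over $W$ we get
\begin{equation}\label{eq:dec2}
\sum_i\big(\|z^N_{i,j}\|-\re z^N_{i,j}(w_i+\theta_iy_j^N)\big)\le c.
\end{equation}
In particular, $\sum_i\|z^N_{i,j}\|\le c/(1-r)$. Note also that all subsums of
$y_1^N,\dots,y^N_N$ have norm at most $2$.

For $N<j$ put $y^N_j=0$ and $z^N_{i,j}=0$. Let $\U$ be a free ultrafilter on
$\en$ and let $Z=(X^{***})_\U$. This space is L-embedded. Each bounded sequence
$(u^N)_N$ in $X^{**}$ defines a functional on $Z$ of norm at most
$\lim_\U\|u^N\|$. Let $y_j\in Z^*$ be given by $(y^N_j)_N$, and let
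$\psi_{i,j}\in Z$ be given by $(z^N_{i,j})_N$. The constant sequences $w_i$, $v$
and $z$ define $w_i,v\in Z^*$ and $\psi\in Z$.

The sequence $(y_j)$ is wuC. Condition (i) of Lemma~\ref{l:limit} holds by the
choice of $v$ and $y_j^N$, and conditions (ii) and (iii) follow from
\eqref{eq:dec1} and \eqref{eq:dec2}. Hence $\re z(v)=\re\ip v\psi\le c$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
Applying Lemma~\ref{l:step} repeatedly, we find $x_k$ and $\phi_k$ such that
$\re\phi_k(x_k)>c$ and all the sets $\{x_0\}+Dx_1+\dots+Dx_n$ are admissible.
Admissible sets are contained in $U_X$, since $0\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $0<c<\wk_{X^*}(A)$ and $\ep\in(0,1)$. Choose $\Phi\in\wscl A$ with
$\|z\|=\dist(\Phi,X^*)>c$. Choose $D$ so that its convex hull contains all
scalars of modulus at most $1-\ep$. The set $\{0\}$ is admissible. Let $(x_k)$
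be given by Proposition~\ref{p:key}. By convexity, $((1-\ep)x_k)$ is $1$-wuC, so
$\eta(A)\ge(1-\ep)c$. Together with Lemma~\ref{l:easy}(a) this proves
\eqref{eq:sets}.

The equality in \eqref{eq:op2} is \eqref{eq:sets} for $A=T^*B_{Y^*}$. The
inequality $\uc(T)\le\cc_{DP}(T)$ follows from Lemma~\ref{l:easy}(b) with
$x_0=0$. If $(x_k)$ is $1$-wuC, then $x_1,-x_1,x_2,-x_2,\dots$ is a weakly null
sequence in $B_X$. This gives $2\uc(T)\le\cc(T)$.

It remains to prove the first inequality in \eqref{eq:op1}. Let
$0<c<\wk_Y(T)$. There is $u\in U_{X^{**}}$ with $\dist(T^{**}u,Y)>c$. Hence
there is $\xi\in B_{Y^{***}}$ which vanishes on $Y$ and satisfies
$\re\xi(T^{**}u)>c$. Put $A=T^*B_{Y^*}$, $\Phi=T^{***}\xi$ and $D=\{0,1\}$. Then
$\Phi\in\wscl A$ and $\Phi$ vanishes on $X$. Thus
\[
z(u-x)=\Phi(u)-\ip{u-x}{P\Phi},\qquad x\in X.
\]
Since $\re\Phi(u)>c$ and $P\Phi\in X^*$, Goldstine's theorem yields $x_0\in U_X$
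with $\re z(u-x_0)>c$. So $v=u-x_0$ witnesses that $\{x_0\}$ is admissible.
Proposition~\ref{p:key} gives a wuC sequence $(x_k)$ with $x_0+x_k\in B_X$ and
$\|Tx_k\|>c$. By Lemma~\ref{l:easy}(b) we get $\cc_{DP}(T)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groth}]
Let $0<d<\delta_w(\phi_n)$ and $\ep>0$. We will show that
$\delta_{w^*}(\phi_n)\ge d-2\ep$. There are $n_k,m_k\to\infty$ such that the
sequence $\psi_k=\phi_{n_k}-\phi_{m_k}$ has a weak$^*$ cluster point
$\Phi\in X^{***}$ with $\|P\Phi\|+\|z\|=\|\Phi\|>d$. Choose $x_0\in U_X$ and
$u\in U_{X^{**}}$ with $\re((P\Phi)(x_0)+z(u))>d$, and put
$c=d-\re\Phi(x_0)$. If $c\le0$, then $\limsup_k|\psi_k(x_0)|\ge d$ and we are
done.

Suppose that $c>0$. Let $D=\{0,1\}$ and
$A=\{\psi_k:|\psi_k(x_0)-\Phi(x_0)|<\ep\}$. Then $\Phi\in\wscl A$, and $\{x_0\}$
is admissible because $\re z(u-x_0)>c$. Proposition~\ref{p:key} gives a wuC
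sequence $(x_j)_{j\ge1}$ and $\psi_{k_j}\in A$ with $\re\psi_{k_j}(x_j)>c$. As
$(x_j)$ is weakly null, $k_j\to\infty$.

Since $X$ is a dual space, the sums $x_S$ are defined for all $S\subset\en$, and
$x_0+x_S\in B_X$. Apply (R) to the variations of the finitely additive measures
$S\mapsto\psi_{k_j}(x_S)$. We get an infinite set $M$ such that
$|\psi_{k_j}(x_M-x_j)|<\ep$ for $j\in M$. For these $j$ we have
\[
\re\psi_{k_j}(x_0+x_M)>\re\Phi(x_0)+c-2\ep=d-2\ep.\qedhere
\]
\end{proof}

\section{The disc algebra and $H^\infty$}\label{s:hardy}

In this section $L^p$ and $H^p$ are the complex Lebesgue and Hardy spaces on the
unit circle with normalized measure. We identify $H^\infty$ with
$(L^1/H^1_0)^*$. Case (b) of Theorem~\ref{t:class} rests on the following
result.

\begin{prop}\label{p:hardy}
Let $Z$ be an ultrapower of $L^1/H_0^1$. Then $Z$ is L-embedded and
$\omega(A)=\wk_Z(A)$ for each nonempty bounded set $A\subset Z$.
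\end{prop}

The first assertion is classical for $L^1/H^1_0$ itself, see
\cite[Chapter IV]{HWW}. The second one quantifies the description of weakly
compact sets studied by Chaumat \cite{cha}. To treat ultrapowers we need a form
of Havin's lemma \cite{hav} which is uniform with respect to a weight. The idea
of enlarging the weight is due to Bourgain \cite{bou2}. We follow the approach
of Kislyakov \cite{kis2}, who uses majorants dominating their conjugate
functions.

\begin{lemma}\label{l:havin}
There is a function $\delta:(0,1)\to(0,1)$ with the following property. For each
$f\in B_{L^1}$ there is $w\ge0$ with $\|w\|_1\le8$ such that, whenever
$\ep\in(0,1)$ and a measurable function $\beta$ satisfies $0\le\beta\le1$ and
$\int\beta w<\delta(\ep)$, there is $h\in H^\infty$ with
\[
|h|+\beta\le1+\ep\quad\text{and}\quad\|(1-h)f\|_1\le\ep.
\]
\end{lemma}

\begin{proof}
Given $\ep$, choose $m$, a power of two, with $3^{1/m}\le1+\frac\ep2$. Then
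choose $\lambda\ge1$ with $(3/(1+\lambda\ep/2))^{1/m}\le\ep$, and put
$\delta(\ep)=(\ep/(4\lambda))^2$.

Denote by $\tilde u$ the conjugate function of a real function $u\in L^2$, and
recall that $\|\tilde u\|_2\le\|u\|_2$. Put
\[
u_0=(1+|f|)^{1/2},\qquad u_{k+1}=|\tilde u_k|,\qquad
u=\sum_{k=0}^\infty2^{-k}u_k,\qquad w=u^2.
\]
Then $w\ge1+|f|$, $\|w\|_1\le8$ and $|\tilde u|\le2u$.

Given $\beta$, let $a=\lambda\beta u$, $G=u+i\tilde u$ and $H=a+i\tilde a$. The
functions $G$ and $H$ belong to $H^2$, and $\re G\ge1$, $\re H\ge0$ in the disc.
So $q=G/(G+H)$ belongs to $H^2$ and takes no values in $(-\infty,0]$. On the
circle,
\[
|q|\le\frac{3u}{u+a}=\frac3{1+\lambda\beta},\qquad|1-q|\le\frac{|H|}u.
\]
In particular, $q\in H^\infty$. Let $h=q^{1/m}$ be the principal root. At points
where $\beta\le\frac\ep2$ we have $|h|\le1+\frac\ep2$, and at the other points
$|h|\le\ep$. Thus $|h|+\beta\le1+\ep$.

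The principal square root satisfies $|1+\sqrt\zeta|\ge1$, hence
$|1-\sqrt\zeta|\le|1-\zeta|$. By iteration, $|1-h|\le|1-q|$. Therefore
\[
\|(1-h)f\|_1\le\int|H|u\le\sqrt2\,\|a\|_2\|u\|_2
\le4\lambda\Big(\int\beta w\Big)^{1/2}\le\ep.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:hardy}]
We have $Z=(L^1/H^1_0)_\U=E/E_0$, where $E=(L^1)_\U$ and $E_0=(H^1_0)_\U$. Let
$\rho:E\to Z$ be the quotient map. The space $E$ is an $L^1$-space
\cite[Theorem 3.3]{hei}, so it is L-embedded and its order intervals are weakly
compact.

Products and lattice operations in the ultrapowers are taken coordinatewise, and
$\int f$ means $\lim_\U\int f_\iota$ for $f=(f_\iota)\in E$. The algebra
$\mathcal H=(H^\infty)_\U$ multiplies $E_0$ into itself. Each $b\in\mathcal H$
acts on $Z$ by $b(\rho f)=\int bf$, with norm at most $\|b\|$. The function
$\delta$ does not depend on $f$. Hence Lemma~\ref{l:havin}, applied in each
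coordinate, holds with $E$, $(L^\infty)_\U$ and $\mathcal H$ in place of $L^1$,
$L^\infty$ and $H^\infty$.

\smallskip
\emph{Step 1. $Z$ is L-embedded.} Let $P$ be the L-projection of $E^{**}$ onto
$E$. As in the theory of nicely placed subspaces \cite{god}, it is enough to
show that $P(E_0^{\perp\perp})\subset E_0$. Indeed, $P$ then induces an
L-projection of $Z^{**}=E^{**}/E_0^{\perp\perp}$ onto $Z$.

Let $\Psi\in E_0^{\perp\perp}$ with $\|\Psi\|\le1$, and suppose that
$f=P\Psi\notin E_0$. Take $w$ for this $f$ from Lemma~\ref{l:havin}. Fix
$\ep\in(0,1)$, and put $\kappa=\ep\delta(\ep)/4$ and $\sigma=\|\Psi-f\|\le1$.
Since $\|\Psi-f\pm w\|=\sigma+\|w\|$, there are $\xi_\pm\in B_{E^*}$ with
$\re\ip{\xi_\pm}{\Psi-f\pm w}>\sigma+\|w\|-\kappa$. Apply (LR) in the space
$E_0+\ce f$ to $\Psi$, preserving the values of $\xi_\pm$ and of a functional
with kernel $E_0$. We get $g\in E_0$ such that $s=g-f$ satisfies
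\[
\|s\|<\sigma+\kappa\le2,\qquad
\|s\pm w\|>\sigma+\|w\|-\kappa>\|s\|+\|w\|-2\kappa.
\]
On the other hand, we have the pointwise estimate
\[
|s+w|+|s-w|\le2(|s|^2+w^2)^{1/2}\le2|s|+2w-\min\{|s|,w\}.
\]
By integration, $\int\min\{|s|,w\}<4\kappa=\ep\delta(\ep)$.

Let $\beta=(\beta_\iota)$, where $\beta_\iota$ is the indicator of the set
$\{|s_\iota|>\ep w_\iota\}$. Then $\int\beta w<\delta(\ep)$. The function
$h\in\mathcal H$ from Lemma~\ref{l:havin} satisfies $|hs|\le\ep|s|+2\ep w$. Thus
\[
\dist(f,E_0)\le\|hg-f\|\le\|hs\|+\|(1-h)f\|\le19\ep.
\]
Since $\ep$ is arbitrary, this contradicts $f\notin E_0$.

\smallskip
\emph{Step 2. $\omega(A)\le\wk_Z(A)$.} We may assume that $A\subset U_Z$. Let
$0<c<\omega(A)$. We first show that for each $w\in E$, $w\ge0$, and each
$\delta>0$ there are $a\in A$ and $b\in B_{\mathcal H}$ with
\begin{equation}\label{eq:sep}
\re b(a)\ge c\quad\text{and}\quad\int|b|w<\delta.
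\end{equation}
Put $w'=2w/\delta$. The set $\rho\{e\in E:|e|\le w'\}$ is weakly compact, so some
$a=(a_\iota)\in A$ has distance greater than $c$ from it. Then, for $\U$-almost
all $\iota$, the distance of $a_\iota$ from the convex set
$\{e+H^1_0:|e|\le w'_\iota\}$ is greater than $c$. By separation there is
$b_\iota\in B_{H^\infty}$ with
$\re b_\iota(a_\iota)\ge c+\int|b_\iota|w'_\iota$. As $\|a\|<1$, the element
$b=(b_\iota)$ satisfies \eqref{eq:sep}.

Fix $\ep\in(0,1)$ and numbers $\ep_n>0$ with $\prod_n(1+\ep_n)\le1+\ep$. We
choose inductively $f_n\in B_E$ and $b_n,h_n\in\mathcal H$ such that
$a_n=\rho f_n\in A$ and
\[
\re b_n(a_n)\ge c,\qquad|h_n|+|b_n|\le1+\ep_n,\qquad
\|(1-h_n)f_k\|\le\ep_n\ \text{ for }k<n.
\]
At step $n$, take the weight $w$ which Lemma~\ref{l:havin} assigns to
$\frac1n\sum_{k<n}|f_k|$. Find $a_n$ and $b_n$ by \eqref{eq:sep} with
$\delta=\delta(\ep_n/n)$. Then obtain $h_n$ from the lemma with $\beta=|b_n|$.

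For $k\le n$ put $b_{k,n}=b_kh_{k+1}\cdots h_n$. Induction on $n$ gives
\[
\sum_{k\le n}|b_{k,n}|\le\prod_{j\le n}(1+\ep_j)\le1+\ep.
\]
Moreover,
\[
|b_{k,n}(a_k)-b_k(a_k)|\le\sum_{j=k+1}^n\|b_{k,j-1}\|\,\|(1-h_j)f_k\|
\le(1+\ep)\ep.
\]
Let $y_k\in Z^*$ be the weak$^*$ limit of $(b_{k,n})_n$ along one fixed free
ultrafilter on $\en$. Then $(y_k/(1+\ep))$ is $1$-wuC and
$\re y_k(a_k)\ge c-(1+\ep)\ep$. By Lemma~\ref{l:easy}(a),
$\wk_Z(A)\ge\frac c{1+\ep}-\ep$. It remains to let $\ep\to0$ and
$c\to\omega(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}(b)]
By Proposition~\ref{p:hardy} and Theorem~\ref{t:main} it suffices to show that
$X^*$ is isometric to a $1$-complemented subspace of an ultrapower of
$L^1/H^1_0$. For $X=H^\infty$ this holds because $X^*=(L^1/H^1_0)^{**}$.

Let $X$ be the disc algebra. Fix $r_n\nearrow1$ and a free ultrafilter $\U$ on
$\en$. For $\phi\in X^*$, the formula $\phi_n(b)=\phi(b(r_n\,\cdot))$ defines a
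weak$^*$ continuous functional on $H^\infty$ of norm at most $\|\phi\|$. So
$\phi\mapsto(\phi_n)_n$ is a contraction of $X^*$ into $(L^1/H^1_0)_\U$. The
contraction $(\psi_n)_n\mapsto w^*\text{-}\lim_\U\psi_n|_X$ is its left inverse.
\end{proof}

\section{Optimality and proofs of the examples}\label{s:exa}

\subsection{Optimality in Corollary~\ref{c:dp}}
Two operators are enough, and both work over either field. The first one
resembles an operator used in \cite{CCN}. Let
\[
T:C(\en\cup\{\infty\})\to c_0,\qquad Tx=(x(n)-x(\infty))_n.
\]
Each point of $T^*B_{\ell_1}$ is within distance $1$ of the compact set
$\{t\delta_\infty:|t|\le1\}$, so $\omega(T^*)\le1$. The image of the unit ball
contains all the vectors $2(e_1+\dots+e_n)$, so $\wk_{c_0}(T)\ge2$. Now
\eqref{eq:chain} forces
\[
\wk_{c_0}(T)=\cc_{DP}(T)=\cc(T)=2.
\]

Next, let $T:c_0\to\ell_\infty$ be the inclusion. Clearly $\cc(T)=2$, hence
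$\omega(T^*)=1$. Let $x\in B_{\ell_\infty}=B_{c_0^{**}}$ and
$\mu=\mu_1+\mu_2\in\ell_1\oplus_1c_0^\perp=\ell_\infty^*$. Then
$\ip{T^{**}x-\frac12x}\mu=\frac12(\mu_1(x)-\mu_2(x))$. So
$\wk_{\ell_\infty}(T)\le\frac12$, and therefore
\[
\cc(T)=4\wk_{\ell_\infty}(T).
\]
Finally, each $x\in B_{c_0}$ has a relative weak neighborhood in $B_{c_0}$
contained in $x+(1+\ep)B_{c_0}$, for any given $\ep>0$. Hence $\chi_0(L)\le1$ for
each weakly compact $L\subset B_{c_0}$, and so $\cc_{DP}(T)=\omega(T^*)=1$.

\subsection{Proofs of Examples~\ref{e:L} and~\ref{e:nonq}}
Both examples come from one construction. Let $K=\{-1,0,1\}^\en$ and
$S_n=\{-1,0,1\}^{n-1}$. For $s\in S_n$ put
\[
s^\pm=(s,\pm1,0,0,\dots)\in K,\qquad
d_s=\tfrac12(\delta_{s^+}-\delta_{s^-})\in C(K)^*.
\]
The finite sets $K_n=\{s^+,s^-:s\in S_n\}$ are pairwise disjoint. By uniform
continuity, $\max_{s\in S_n}|d_s(f)|\to0$ for each $f\in C(K)$. Let $o_n$ be the
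zero element of $S_n$. Define an operator $T:C(K)\to c_0$ and a continuous
seminorm $p$ on $C(K)$ by
\[
Tf=(d_{o_n}(f))_n,\qquad p(f)=\sup_n\max_{s,t\in S_n}|d_s(f)-d_t(f)|.
\]

\begin{lemma}\label{l:tree}
{\rm(a)} For each $m$ there is $f_m\in B_{C(K)}$ with $p(f_m)=0$ and
$Tf_m=e_1+\dots+e_m$.

{\rm(b)} If $(g_k)$ is weakly null in $C(K)$, then
$\limsup_k\|Tg_k\|\le\limsup_kp(g_k)$.
\end{lemma}

\begin{proof}
(a) Let $f_m(t)$ be the last nonzero term among $t_1,\dots,t_m$, and zero if
there is none. For $s\in S_n$ we have $d_s(f_m)=1$ if $n\le m$, and $d_s(f_m)=0$
if $n>m$.

(b) Suppose not. Passing to a subsequence, we find $\ep>0$ and indices $n_k$
such that $|d_{o_{n_k}}(g_k)|>p(g_k)+\ep$. Since $(g_k)$ is weakly null,
$n_k\to\infty$. For every $s\in S_{n_k}$ we have $|d_s(g_k)|>\ep$, so
$|g_k|>\ep$ at $s^+$ or at $s^-$. It follows that each of the open sets
$\bigcup_{k\ge m}\{|g_k|>\ep\}$ is dense in $K$. By the Baire theorem they have
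a common point. At this point $(g_k)$ does not converge to zero, a
contradiction.
\end{proof}

\begin{proof}[Proof of Example~\ref{e:L}]
Let $X=\{f\in C(K):p(f)=0\}$. By Lemma~\ref{l:tree}, the operator $T|_X$ is
completely continuous and not weakly compact.

To compute $X^*$, put
$N_n=\operatorname{span}\{d_s-d_t:s,t\in S_n\}\subset\ell_1(K_n)$. We have
$\|f|_{N_n}\|\le\max_{s\in S_n}|d_s(f)|$ for $f\in C(K)$. So $Rf=(f|_{N_n})_n$
defines an operator $R:C(K)\to(\bigoplus_nN_n^*)_{c_0}$ with kernel $X$. Its
adjoint is the isometric inclusion of $(\bigoplus_nN_n)_{\ell_1}$ into $C(K)^*$.
By the closed range theorem, the range of $R^*$ equals $X^\perp$. Hence
\[
X^*=C(K)^*/X^\perp
=\Big(\bigoplus_n\ell_1(K_n)/N_n\Big)_{\ell_1}\oplus_1\mathcal M_0,
\]
where $\mathcal M_0$ is the space of measures on $K$ vanishing on all subsets of
$\bigcup_nK_n$. This is an $\ell_1$-sum of finite-dimensional spaces and an
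$L^1$-space, so it is L-embedded.
\end{proof}

\begin{proof}[Proof of Example~\ref{e:nonq}]
We use the familiar device of summing a sequence of renormings, cf.\
\cite{ben}. Let $X_j$ be $C(K)$ with the equivalent norm
$\max\{\|f\|,jp(f)\}$. Let $X=(\bigoplus_jX_j)_{c_0}$, and define
$T_j:X\to c_0$ by applying $T$ to the $j$-th coordinate.

Lemma~\ref{l:tree}(a) gives $\wk_{c_0}(T_j)\ge1$. Let $(f_k)$ be weakly Cauchy
in $B_{X_j}$ and let $n_k,m_k\to\infty$. Then $g_k=f_{n_k}-f_{m_k}$ is weakly
null and $p(g_k)\le\frac2j$. So $\cc(T_j)\le\frac2j$ by Lemma~\ref{l:tree}(b).

Next we show that $X$ has the reciprocal Dunford-Pettis property. Let $S$ be a
completely continuous operator on $X$, and let $\Pi_n$ be the projection onto
the first $n$ summands. Each $X_j$ is isomorphic to $C(K)$, so $S\Pi_n$ is
weakly compact. Further, $\|S-S\Pi_n\|\to0$. Indeed, otherwise there would be a
disjointly supported sequence $(x_k)$ in $B_X$ with $\inf_k\|Sx_k\|>0$, and such
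a sequence is weakly null. Thus $S$ is weakly compact.

Finally, \cite[Theorem 4.1]{KS} gives
$\chi_m(A_j)\le2\cc_{DP}(T_j)\le\frac4j$. Since $X$ has the reciprocal
Dunford-Pettis property, Mackey compact subsets of $X^*$ are weakly compact
\cite[Proposition 8]{gro}. So, by \eqref{eq:gant},
\[
\omega_m(A_j)\ge\omega(A_j)\ge\wk_{X^*}(T_j^*)\ge\tfrac12.\qedhere
\]
\end{proof}

\section{Final remarks and open questions}

The inequality $\eta(A)\le\chi_m(A)$ holds in every dual space by
\cite[Lemma 5.6]{KS}. Hence $\omega(A)\le\chi_m(A)$ in the duals of all the
spaces from Theorem~\ref{t:class}. This removes the factor $\pi$ from
\cite[Theorem 5.1]{KS} and extends that estimate beyond spaces of measures. On
the other hand, $\wk_Y(T)$ cannot be replaced by $\omega(T)$ in \eqref{eq:op1},
with any constant, by \cite[Example 3.2]{KS}.

The proof of Theorem~\ref{t:main} uses only that $X^*$ and one ultrapower of
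$X^{***}$, over a free ultrafilter on $\en$, are L-embedded. By
Example~\ref{e:L} the second condition cannot be omitted. We do not know what
happens in the intermediate case.

\begin{question}
Suppose that $X^*$ and $X^{***}$ are L-embedded. Does $X$ have property (V)?
\end{question}

Lemma~\ref{l:havin} depends on the conjugation operator in one variable and on
commutativity. This leaves two natural classes of algebras untreated.

\begin{question}
Are the duals of the polydisc algebras, or of noncommutative $H^\infty$ spaces,
super L-embedded?
\end{question}

\end{document}
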